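\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{Th}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{Cor}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deq}{\overset{\scriptscriptstyle\mathcal{D}}{=}}
\DeclareMathOperator{\supp}{supp}

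\begin{document}

\begin{center}
  {\bfseries\LARGE Khinchin's theorem on arbitrary\\[3mm]
    abelian groups and on convex cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
  \small By Khinchin's theorem, the limit laws for sums of independent,
  uniformly small random variables are exactly the infinitely divisible
  laws. Its extensions to locally compact abelian groups, Banach spaces and
  semigroups rely on characters, or on additive functionals that replace
  them.

  We prove the theorem on every Hausdorff abelian topological group, with
  infinite divisibility understood, as usual, up to shifts. Neither
  characters nor local compactness, metrisability or completeness are
  assumed. Limit laws are also shown to be infinitely divisible in this
  sense on semigroups whose factors are compact up to shifts. These include
  all compact abelian semigroups and the cone of non-convex compact sets
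  with Minkowski addition. The proof replaces harmonic analysis by a
  theorem of Borsuk--Ulam type.

  In the same setting we show that a law without indecomposable and
  idempotent factors is infinitely divisible up to shifts, and that a single
  identity between linear forms forces a law on a convex cone to be stable.
  Examples show that neither the shifts nor the compactness condition can
  be removed.
\end{quotation}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Infinite divisibility owes its place in probability theory to a theorem of
Khinchin. Consider the sums
\begin{equation}
  \label{eq:sums}
  \xi_{i1}+\cdots+\xi_{in_i}+g_i
\end{equation}
of independent random variables, centred by constants $g_i$. Assume that the
array of summands is \emph{infinitesimal}, that is,
\begin{equation}
  \label{eq:null}
  \max_j\Prob\{\xi_{ij}\notin U\}\to0
\end{equation}
for each open neighbourhood $U$ of zero. Khinchin \cite{khi37} proved in 1937
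that a law is the weak limit of such sums if and only if it is infinitely
divisible. Gaussian, Poisson, stable and self-decomposable limits are all
covered by this statement. Its substance is that summands with unrelated
distributions produce no other limits than identically distributed ones do.

The sums \eqref{eq:sums} can be formed in any abelian topological group.
Since the elements of a group need not be divisible, the appropriate notion
there is \emph{weak infinite divisibility}: for each $k\geq1$,
\begin{equation}
  \label{eq:wid}
  \mu=\nu_k^{*k}*\delta_{g_k}
\end{equation}
with a law $\nu_k$ and a group element $g_k$, see \cite{par67,bbp}. In a
divisible group, for instance in a linear space, this is ordinary infinite
divisibility. Khinchin's theorem has been established
\begin{itemize}
\item for second countable locally compact abelian groups by Parthasarathy,
  Ranga Rao and Varadhan \cite{prv63};
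\item for Hilbert spaces by Varadhan \cite{var62};
\item for locally compact abelian groups without the countability
  assumption, and for Banach spaces, by Ruzsa \cite{ruz88a,ruz88b}, see also
  the account in \cite{shah96}.
\end{itemize}
In all these cases there are enough characters, so that the logarithm of the
Fourier transform turns convolutions into sums of numbers.

The abstract theories keep a substitute for this logarithm. Kendall's Delphic
semigroups \cite{ken68} carry an additive functional, and the infinite
divisibility of limits is one of their axioms. Ruzsa and Sz\'ekely
\cite{rs88} deduce this property from compactness assumptions on the factors
together with \emph{normability}, which asks for suitable additive
functionals on the sets of factors. Related conditions appear in
\cite{he93}. For convolution semigroups on abelian groups the compactness is
available in great generality, whereas normability is checked by means of
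characters or linear functionals, see \cite{raja} for a typical case. To the
best of our knowledge, Khinchin's theorem has not been available for general
Polish abelian groups, nor even for general complete metric linear spaces.

The same obstacle is met in the theory of stable laws on convex cones
developed by Davydov, Molchanov and Zuyev \cite{dmz}. Their LePage series
constructs stable laws without harmonic analysis, but their characterisation
theorems need a separating family of characters. They point out that no such
family exists for the cone of compact subsets of $\R^d$ with Minkowski
addition.

The purpose of this paper is to show that characters are not needed. Our main
result, Theorem~\ref{th:main}, contains the following statement.
\begin{quote}
  \emph{On every Hausdorff abelian topological group, a Radon probability
    measure is a limit law for sums \eqref{eq:sums} satisfying
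    \eqref{eq:null} if and only if it is weakly infinitely divisible.}
\end{quote}
The key idea is to view a row of the array as a necklace to be shared fairly
among $p$ people, as in Alon's theorem \cite{alon87}. The value of a share is
a finite collection of continuous functionals of the law of its sum. These
functionals are not additive. For prime $p$, however, fair division does not
require additivity \cite{ss03,fhsz21}. The number of cuts does not depend on
the length of the row, so the summands that have to be cut are negligible.
Compactness then gives $p$ factors of the limit law that agree up to shifts.

The paper is arranged as follows. Section~\ref{sec:semigroups} introduces
proper semigroups and Condition~\textbf{(P)}, which expresses the compactness
of factors up to shifts. This condition holds in every abelian topological
group.

Section~\ref{sec:roots} proves that in a proper semigroup the limit of an
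infinitesimal array has roots of all orders. Thus normability is not needed,
and Kendall's axiom is automatic in proper semigroups.

Section~\ref{sec:limits} shows that, under \textbf{(P)}, the laws modulo
shifts form a proper semigroup. This yields the main theorem. It also extends
another theorem of Khinchin, on laws without indecomposable factors.

Section~\ref{sec:stable} turns to stable laws on cones. We prove that one
identity $a_1\xi_1+\cdots+a_m\xi_m\deq\xi$ with non-lattice coefficients
implies stability. On the line this goes back to Linnik and Shimizu, see
\cite{klr73,shi68}. Here the functional equation for the characteristic
function is replaced by P\'olya's theorem on positive polynomials.

Section~\ref{sec:examples} applies the results to groups and cones without
separating characters, and shows where the general statements cannot be
improved. In particular, on a Polish abelian group a limit law need not have
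an infinitely divisible shift.

\section{Semigroups and their factors}
\label{sec:semigroups}

\subsection{Basic definitions}

All semigroups are abelian, have a neutral element, and carry a Hausdorff
topology in which the operation is jointly continuous. Since no countability
assumptions are made, convergence refers to nets, and the rows of an array
are indexed by a directed set. Ordinary triangular arrays are a special case.

Semigroups appear in two roles. The carrier space $\KK$ of random elements is
written additively, with neutral element $\neutral$. A semigroup $\Sg$ that
models laws under convolution is written multiplicatively, with neutral
element $\one$. We call $y$ a \emph{factor} of $x$ if $x=yz$ for some $z$
(in additive notation, $x=y+z$). The set of factors of $x$ is denoted by
$T(x)$. The factors of the neutral element are the \emph{invertible}
elements.

\begin{definition}
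  An array $\{x_{ij},\,1\leq j\leq n_i\}$ in $\Sg$ is \emph{infinitesimal}
  if each neighbourhood of $\one$ contains the whole $i$th row for all
  sufficiently large $i$. The set of all limits of the products
  $x_{i1}\cdots x_{in_i}$ of infinitesimal arrays is denoted by $I(\Sg)$.
\end{definition}

Equivalently, $x\in I(\Sg)$ if, for each neighbourhood $U$ of $\one$, the
point $x$ lies in the closure of the set $\langle U\rangle$ of finite
products of elements of $U$. In particular, $I(\Sg)$ is closed.

\subsection{Proper semigroups}

\begin{definition}
  A semigroup $\Sg$ is \emph{proper} if, whenever a net $y_iz_i$ converges,
  the net $y_i$ has a convergent subnet.
\end{definition}

This is in essence the property called stability in \cite{rs88}; we keep that
word for stable laws. Compact semigroups are proper. If $y_iz_i\to x$ in a
proper semigroup, then $y_i$ and $z_i$ both converge along a subnet, and
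their limits belong to $T(x)$. It follows that $T(x)$ is compact.

\begin{lemma}
  \label{lem:powers}
  If $\Sg$ is proper and $y^m\in T(x)$ for all $m\geq1$, then $y$ is a factor
  of an idempotent element of $T(x)$. This applies to every cluster point
  $y$ of a sequence $y_k$ such that $y_k^k=x$ for all $k$.
\end{lemma}
\begin{proof}
  The closure $Y$ of $\{y^m,\,m\geq1\}$ is a compact subset of $T(x)$ that is
  closed under multiplication, and so contains an idempotent. The compact
  set $y(Y\cup\{\one\})$ contains all powers of $y$, hence it contains $Y$.
  For the last claim, note that $y_k^m\in T(x)$ for $k\geq m$.
\end{proof}

\subsection{Compactness of factors up to shifts}

Throughout, $\KK$ is completely regular and $\GG\subset\KK$ is a subgroup
containing $\neutral$. The elements of $\GG$ are the admissible
\emph{shifts}. Condition~\textbf{(P)} consists of the following two
requirements.
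\begin{description}
\item[(P1)] For each compact $C\subset\KK$ there is a compact $L\subset\KK$
  with this property: for every open $V\supset L$ there is an open
  $W\supset C$ such that all factors of elements of $W$ lie in $V+\GG$.
\item[(P2)] For each compact $C\subset\KK$ there is a compact $D\subset\GG$
  with this property: for every open $U\supset D$ there is an open
  $V\supset C$ such that each $g\in\GG$ with $(V+g)\cap V\neq\emptyset$
  belongs to $U$.
\end{description}

\begin{lemma}
  \label{lem:P}
  Condition \textbf{(P)} holds in each of the following cases.
  \begin{itemize}
  \item[(i)] $\KK=\GG$ is a Hausdorff abelian topological group.
  \item[(ii)] $\KK$ is compact and $\GG=\{\neutral\}$.
  \item[(iii)] $\KK$ is metrisable and, for each compact $C\subset\KK$, the
    factors of elements of $C$ lie in $L+\GG$ for some compact $L$, and the
    set $D=\{g\in\GG:\,(C+g)\cap C\neq\emptyset\}$ is compact.
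  \end{itemize}
\end{lemma}
\begin{proof}
  In (i) take $L=\{\neutral\}$ and $D=C-C$. In (ii) take $L=\KK$ and
  $D=\{\neutral\}$.

  (iii) If two sequences $v_n$ and $v_n+g_n$ converge, where $g_n\in\GG$,
  then $g_n$ has a subsequence converging in $\GG$. Indeed, the two sequences
  with their limits form a compact set. If both limits lie in $C$, the limit
  of the subsequence lies in $D$. This gives \textbf{(P2)}.

  If \textbf{(P1)} fails for $V\supset L$, there are $x_n\notin V+\GG$ and
  $y_n$ with $x_n+y_n\to c\in C$. Apply the assumption to this sequence
  together with its limit. Along a subsequence, $x_n+g_n\to x$ and
  $y_n+h_n\to y$ for some $g_n,h_n\in\GG$. By the first paragraph we may
  assume that $g_n+h_n\to g\in\GG$. Then $x+(y-g)=c$, so $x$ lies in the open
  set $V+\GG$. Hence $x_n\in V+\GG$ for some $n$, a contradiction.
\end{proof}

\section{Roots in proper semigroups}
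\label{sec:roots}

\subsection{Fair partitions}

We use the following case of Dold's theorem, see
\cite[Sec.~6.2]{mat03}. Let $p$ be prime, $N\geq1$, and let $E_N$ be the join
of $N+1$ copies of the cyclic group $\Z/p$, with its natural free action of
$\Z/p$. Then there is no continuous equivariant map from $E_N$ to the sphere
$S^{N-1}$ equipped with a free orthogonal action of $\Z/p$.

The next lemma is known. Its proof follows Alon \cite{alon87} and the
non-additive versions of his theorem in \cite{ss03,fhsz21}. The passage to
finite sets by random sampling is taken from \cite{hmms25}; better bounds are
given there and in \cite{df25}. The norm on $\R^d$ is the maximum norm.

\begin{lemma}
  \label{lem:split}
  Let $p$ be prime and $N=d(p-1)$. Let $F$ be an $\R^d$-valued function on
  the subsets of $\{1,\dots,n\}$ such that
  $\|F(A\cup\{j\})-F(A)\|\leq\eta$ for all $A$ and $j$. Then
  $\{1,\dots,n\}$ has a partition into possibly empty sets $A_1,\dots,A_p$
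  such that
  \[
    \|F(A_c)-F(A_{c'})\|\leq 2N\eta\,,\qquad 1\leq c,c'\leq p\,.
  \]
\end{lemma}
\begin{proof}
  For $u\in[0,1]^n$ put $\bar F(u)=\E F(X_u)$, where the random set $X_u$
  contains each $j$ independently with probability $u_j$. The function
  $\bar F$ is continuous.

  A point of $E_N$ consists of weights $t_0,\dots,t_N\geq0$ with sum one and
  colours $c_0,\dots,c_N\in\Z/p$, the colour $c_q$ being ignored if $t_q=0$.
  Cut $[0,n]$ into consecutive intervals of lengths $nt_0,\dots,nt_N$ and
  give them these colours. Let $u^c_j$ be the length of the part of $[j-1,j]$
  that has colour $c$. This defines a continuous map
  $(\bar F(u^c))_{c\in\Z/p}$ from $E_N$ to $(\R^d)^p$. It is equivariant with
  respect to cyclic permutations of the $p$ components.

  Suppose that this map misses the diagonal. Subtracting the mean of the
  components and normalising, we get an equivariant map to the unit sphere of
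  the $N$-dimensional space $\{(v_c):\,\sum_c v_c=0\}$. The action on this
  sphere is free, because $p$ is prime. This contradicts Dold's theorem. So
  at some point of $E_N$ all the vectors $\bar F(u^c)$ coincide.

  At this point, at most $N$ of the intervals $(j-1,j)$ contain a cut. Assign
  the corresponding indices $j$ to the sets $A_c$ arbitrarily, and assign the
  other indices according to their colours. Almost surely, $X_{u^c}$ and
  $A_c$ differ in at most $N$ elements. Hence
  $\|F(A_c)-\bar F(u^c)\|\leq N\eta$ for all $c$.
\end{proof}

\subsection{Divisibility of limits}

\begin{Th}
  \label{th:roots}
  Let $\Sg$ be a proper semigroup. For each $x\in I(\Sg)$ and each $k\geq1$
  there is $y\in I(\Sg)$ such that $x=y^k$.
\end{Th}
\begin{proof}
  Since the root is claimed to lie in $I(\Sg)$, it suffices to treat a prime
  $k=p$. Put $T=T(x)$ and fix an infinitesimal array whose row products
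  converge to $x$. For $A\subset\{1,\dots,n_i\}$ write
  $x_i(A)=\prod_{j\in A}x_{ij}$, the empty product being $\one$. By
  properness, for any choice of sets $A_i$, every subnet of $x_i(A_i)$ has a
  further subnet that converges. Its limit belongs to $T\cap I(\Sg)$.
  Consider the compact set
  \[
    R=\{(y_1,\dots,y_p)\in(T\cap I(\Sg))^p:\; y_1\cdots y_p=x\}\,.
  \]
  We have to show that $R$ meets the diagonal. Fix a continuous map
  $f:T\to\R^d$ and $\eps>0$, and put $N=d(p-1)$.

  \textsl{Step 1.} We construct a map $\tilde f:\Sg\to\R^d$, not necessarily
  continuous, such that for every net $z_i$ in $\Sg$
  \begin{equation}
    \label{eq:ext}
    z_i\to t\in T\quad\text{implies}\quad
    \|\tilde f(z_i)-f(t)\|<\eps\ \text{ for all large } i\,.
  \end{equation}
  Since $\Sg$ is Hausdorff, each $t\in T$ has an open neighbourhood $V_t$ in
  $\Sg$ whose closure misses the compact set
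  $\{s\in T:\,\|f(s)-f(t)\|\geq\eps\}$. Cover $T$ by
  $V_{t_1},\dots,V_{t_r}$. Put $\tilde f(z)=f(t_q)$ for the least $q$ with
  $z\in V_{t_q}$, and $\tilde f(z)=0$ if there is no such $q$. Let
  $z_i\to t\in T$. For large $i$ the point $z_i$ lies in one of these sets,
  and it lies only in sets whose closure contains $t$. This proves
  \eqref{eq:ext}.

  \textsl{Step 2.} Put $F_i(A)=\tilde f(x_i(A))$. We claim that, for all
  large $i$,
  \begin{equation}
    \label{eq:lip}
    \|F_i(A\cup\{j\})-F_i(A)\|\leq2\eps
    \quad\text{for all $A$ and $j$}\,.
  \end{equation}
  Otherwise \eqref{eq:lip} fails along a subnet for some $A_i$ and
  $j_i\notin A_i$. Along a further subnet, $x_i(A_i)\to t\in T$. The array is
  infinitesimal, so $x_i(A_i\cup\{j_i\})=x_i(A_i)x_{ij_i}\to t$ as well. By
  \eqref{eq:ext}, both values of $F_i$ are eventually within $\eps$ of
  $f(t)$, a contradiction.

  \textsl{Step 3.} By Lemma~\ref{lem:split}, for large $i$ the $i$th row has
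  a partition $A_{i1},\dots,A_{ip}$ with
  $\|F_i(A_{ic})-F_i(A_{ic'})\|\leq4N\eps$. Pass to a subnet along which
  $x_i(A_{ic})\to y_c$ for each $c$. Then $(y_1,\dots,y_p)\in R$, and
  \eqref{eq:ext} gives
  \[
    \|f(y_c)-f(y_{c'})\|\leq(4N+2)\eps\,,\qquad 1\leq c,c'\leq p\,.
  \]

  \textsl{Step 4.} The number $N$ does not depend on $\eps$. Letting
  $\eps\downarrow0$ and using the compactness of $R$, we see that the closed
  set
  \[
    R_f=\{(y_1,\dots,y_p)\in R:\; f(y_1)=\cdots=f(y_p)\}
  \]
  is nonempty. This holds for every $d$ and $f$, and
  $R_f\cap R_{f'}=R_{(f,f')}$. Hence all the sets $R_f$ have a common point
  $(y_1,\dots,y_p)$. Continuous functions separate the points of the compact
  Hausdorff space $T$, so $y_1=\cdots=y_p$.
\end{proof}

\subsection{Elements without idempotent factors}

Assume in this subsection that $\one$ is the only invertible element of
$\Sg$. An element $y\neq\one$ is \emph{indecomposable} if $y=uv$ implies that
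$u=\one$ or $v=\one$. The following lemma uses arguments familiar from the
arithmetic of semigroups \cite{ken68,rs88}.

\begin{lemma}
  \label{lem:arith}
  Let $\Sg$ be proper, and let $x$ have no idempotent factor other than
  $\one$.
  \begin{itemize}
  \item[(i)] If $x=y_k^k$ for all $k\geq1$, then $y_k\to\one$.
  \item[(ii)] If $x$ has no indecomposable factor, then $x\in I(\Sg)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:powers}, $\one$ is the only element all of whose powers
  lie in $T(x)$. In particular, it is the only cluster point of the sequence
  $y_k$ in the compact set $T(x)$, which gives (i).

  (ii) If $y\in T(x)$ and $yu=y$, then all powers of $u$ lie in $T(x)$, so
  $u=\one$. Consequently, the relation of being a factor is a partial order
  on $T(x)$. Its graph is closed, because $T(x)$ is compact. By compactness
  and Zorn's lemma, each nonempty closed subset of $T(x)$ has minimal and
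  maximal elements.

  Let $U$ be an open neighbourhood of $\one$. We first show that each
  $b\in T(x)\setminus\{\one\}$ has a factor in $U\setminus\{\one\}$.
  Otherwise $T(b)\setminus\{\one\}=T(b)\setminus U$ is closed and has a
  minimal element $y$. If $y=uv$ with $u\neq\one$, then $u=y$ by minimality,
  whence $v=\one$. So $y$ is indecomposable, which is excluded.

  Now let $a$ be a maximal element of the intersection of $T(x)$ with the
  closure of $\langle U\rangle$, and write $x=ab$. If $b\neq\one$, take a
  factor $u\in U\setminus\{\one\}$ of $b$. Then $au$ belongs to the same
  intersection. Hence $au=a$ and $u=\one$, a contradiction. Thus $x=a$ lies
  in the closure of $\langle U\rangle$.
\end{proof}

\section{Convergence to infinitely divisible laws}
\label{sec:limits}

\subsection{Laws modulo shifts}

A \emph{law} is a Radon probability measure on $\KK$. The set $\sM$ of laws
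carries the weak topology generated by the bounded continuous functions. It
is a Hausdorff topological semigroup under convolution, and
$\mu\mapsto\mu(O)$ is lower semicontinuous for each open $O$, see
\cite[Ch.~2, \S3]{bcr84}. Statements about sums of independent random
elements are understood as statements about convolutions of their laws.
Condition \eqref{eq:null}, with neighbourhoods of $\neutral$, says exactly
that the array of laws is infinitesimal in $\sM$.

We need the following compactness criterion of Tops{\o}e \cite{top70}.

\begin{lemma}
  \label{lem:tight}
  Let $\mu_i$ be a net of laws. Assume that for each $\eps>0$ there is a
  compact $C\subset\KK$ such that $\liminf_i\mu_i(O)\geq1-\eps$ for every
  open $O\supset C$. Then $\mu_i$ has a subnet converging in $\sM$.
\end{lemma}
\begin{proof}
  A subnet converges to a Radon probability measure $\mu$ on the
  Stone--\v{C}ech compactification of $\KK$. Every closed neighbourhood of
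  $C$ there has $\mu$-measure at least $1-\eps$, so $\mu(C)\geq1-\eps$. Thus
  $\mu$ is carried by a $\sigma$-compact subset of $\KK$. It remains to
  recall that bounded continuous functions extend to the compactification.
\end{proof}

Let $\sM/\GG$ be the quotient space obtained by identifying each $\mu$ with
its shifts $\mu*\delta_g$, $g\in\GG$. Write $[\mu]$ for the class of $\mu$.
Shifts are homeomorphisms of $\sM$, so the quotient map is open. Therefore
convolution induces a jointly continuous multiplication on $\sM/\GG$.

For Polish groups the next result is essentially the shift-compactness
theorem, see \cite[Sec.~III.2]{par67}. Versions for more general groups and
semigroups are studied in \cite{rs88,zem90}. We give a full proof in the form
needed here.

\begin{Th}
  \label{th:quotient}
  If \textbf{(P)} holds, then $\sM/\GG$ is Hausdorff and proper.
\end{Th}
\begin{proof}
  \textsl{Separation.} As the quotient map is open, it suffices to show that
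  the equivalence relation is closed. Let $\mu_i\to\mu$ and
  $\mu_i*\delta_{g_i}\to\nu$. Choose a compact $C$ with $\mu(C)>1/2$ and
  $\nu(C)>1/2$. For every open $V\supset C$, both $\mu_i(V)$ and
  $\mu_i(V-g_i)$ eventually exceed $1/2$, so that
  $(V+g_i)\cap V\neq\emptyset$. By \textbf{(P2)}, the net $g_i$ eventually
  lies in each neighbourhood of a compact set $D\subset\GG$. Hence it has a
  cluster point $g\in D$, and $\nu=\mu*\delta_g$.

  \textsl{Properness.} By openness, a convergent net in $\sM/\GG$ has a
  subnet that lifts to a convergent net in $\sM$. So we assume that
  $\mu_i*\nu_i\to\lambda$, and show that suitable shifts of $\mu_i$ converge
  along a subnet. We first prove that for each $\eps\in(0,1/2]$ there is a
  compact set $K_\eps$ such that
  \begin{equation}
    \label{eq:conc}
    \sup_{h\in\GG}(\mu_i*\delta_h)(O)>1-\eps
    \quad\text{eventually, for every open } O\supset K_\eps\,.
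  \end{equation}
  Choose a compact $C$ with $\lambda(C)>1-\eps$. Let $L$ be given by
  \textbf{(P1)} for $C$, let $D$ be given by \textbf{(P2)} for $C\cup(L+L)$,
  and put $K_\eps=L+D$. Given $O$, choose open sets $V\supset L$ and
  $U\supset D$ with $V+U\subset O$. Let $V'\supset C\cup(L+L)$ correspond to
  $U$ by \textbf{(P2)}, and shrink $V$ so that $V+V\subset V'$. Let
  $W\supset C$ correspond to $V$ by \textbf{(P1)}, and shrink it so that
  $W\subset V'$.

  For large $i$ we have $(\mu_i*\nu_i)(W)>1-\eps$. Hence there is $y\in\KK$
  such that the set $B=\{x:\,x+y\in W\}$ satisfies $\mu_i(B)>1-\eps$. By
  \textbf{(P1)}, $y=v'+h$ with $v'\in V$ and $h\in\GG$. For the same reason,
  each $x\in B$ satisfies $x+h=v+g$ with $v\in V$ and $g\in\GG$. Both $v+v'$
  and $v+v'+g=x+y$ lie in $V'$, so $g\in U$. Thus $B+h\subset V+U\subset O$,
  and \eqref{eq:conc} follows.

  It remains to choose shifts that serve all $\eps$ at once. Consider the
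  pairs $(i,O)$ such that $O\supset K_{1/2}$ is open and
  $(\mu_i*\delta_h)(O)>1/2$ for some $h\in\GG$. Fix such an $h=h_{i,O}$ for
  each pair, and put $\mu'_{i,O}=\mu_i*\delta_{h_{i,O}}$. Order the pairs by
  increasing $i$ and decreasing $O$. By \eqref{eq:conc} they form a directed
  set that indexes a subnet of $\mu_i$.

  Fix $\eps\in(0,1/2]$, and let $D'$ be given by \textbf{(P2)} for
  $K_{1/2}\cup K_\eps$. Let $O'\supset K_\eps+D'$ be open. Choose open sets
  $O_\eps\supset K_\eps$ and $U\supset D'$ with $O_\eps+U\subset O'$. Let
  $V\supset K_{1/2}\cup K_\eps$ correspond to $U$ by \textbf{(P2)}, and
  shrink $O_\eps$ so that $O_\eps\subset V$. For all large pairs $(i,O)$ we
  have $O\subset V$, and there is $h\in\GG$ with
  $(\mu_i*\delta_h)(O_\eps)>1-\eps$. The sets $O_\eps-h$ and $O-h_{i,O}$ both
  have $\mu_i$-measure greater than $1/2$, so they meet. Hence
  $h_{i,O}-h\in U$, and
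  \[
    \mu'_{i,O}(O')\geq(\mu_i*\delta_h)(O_\eps)>1-\eps\,.
  \]
  By Lemma~\ref{lem:tight}, the net $\mu'_{i,O}$ has a convergent subnet.
\end{proof}

\begin{remark}
  \label{rem:dict}
  The class $[\nu]$ is a factor of $[\mu]$ if and only if $\nu$ is a factor
  of $\mu$. Each idempotent class contains an idempotent law: if
  $\nu*\nu=\nu*\delta_g$, take $\nu*\delta_{-g}$. If
  $\nu*\rho=\delta_\neutral$, then $\supp\nu+\supp\rho=\{\neutral\}$, so
  $\nu$ is concentrated at one invertible element. Hence, if $\GG$ contains
  all invertible elements of $\KK$, the only invertible element of $\sM/\GG$
  is the neutral one.
\end{remark}

\subsection{Limit laws of infinitesimal arrays}

A law $\mu$ on $\KK$ is \emph{weakly infinitely divisible} if
\eqref{eq:wid} holds for every $k\geq1$ with some $\nu_k\in\sM$ and
$g_k\in\GG$.

\begin{Th}
  \label{th:main}
  Assume that \textbf{(P)} holds, and consider the following properties of a
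  law $\mu$ on $\KK$.
  \begin{itemize}
  \item[(i)] $\mu$ is the limit of
    $\mu_{i1}*\cdots*\mu_{in_i}*\delta_{g_i}$ for an infinitesimal array of
    laws $\mu_{ij}$ and some $g_i\in\GG$.
  \item[(ii)] $\mu$ is weakly infinitely divisible.
  \item[(iii)] Property (i) holds with $\mu_{i1}=\cdots=\mu_{in_i}$ for each
    $i$.
  \end{itemize}
  Then (i) implies (ii). The three properties are equivalent in each of the
  following cases.
  \begin{itemize}
  \item[(a)] $\KK=\GG$ is an arbitrary Hausdorff abelian topological group.
  \item[(b)] $\GG$ contains all invertible elements of $\KK$, and $\mu$ has
    no idempotent factor other than $\delta_\neutral$.
  \end{itemize}
\end{Th}
\begin{proof}
  By Theorem~\ref{th:quotient}, $\Sg=\sM/\GG$ is a proper semigroup. If (i)
  holds, then $[\mu]\in I(\Sg)$. By Theorem~\ref{th:roots}, for each $k$
  there is a law $\nu_k$ with $[\mu]=[\nu_k]^k$, which is (ii). Clearly (iii)
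  implies (i). It remains to deduce (iii) from \eqref{eq:wid}.

  In case (b), Lemma~\ref{lem:arith}(i) and Remark~\ref{rem:dict} give
  $[\nu_k]\to[\delta_\neutral]$. The quotient map is open, so each
  neighbourhood of $\delta_\neutral$ contains a shift $\rho$ of some $\nu_k$.
  Since $\rho^{*k}$ is a shift of $\mu$, (iii) follows.

  In case (a), put $H=\{g:\,\mu*\delta_g=\mu\}$. This closed subgroup is
  contained in $C-C$ for any compact $C$ with $\mu(C)>1/2$, and so is
  compact. Its normalised Haar measure $\omega_H$ satisfies
  $\mu*\omega_H=\mu$. Let $[\nu]$ be a cluster point of the sequence
  $[\nu_k]$. By Lemma~\ref{lem:powers} and Remark~\ref{rem:dict}, $\nu$ is a
  factor of an idempotent factor $\omega$ of $\mu$.

  We recall why $\omega$ is invariant under shifts from its support. For a
  bounded continuous $f$ put $\phi(x)=\int f(x+y)\,\omega(dy)$, and let
  $\eta_1,\eta_2$ be independent with law $\omega$. The function $\phi$ is
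  continuous and $\E\phi(x+\eta_2)=\phi(x)$. Hence, for every $x$,
  \[
    \E\bigl(\phi(x+\eta_1+\eta_2)-\phi(x+\eta_1)\bigr)^2
    =\E\phi(x+\eta_1+\eta_2)^2-\E\phi(x+\eta_1)^2=0\,.
  \]
  So $\phi(x+y_1+y_2)=\phi(x+y_1)$ for all $y_1,y_2\in\supp\omega$. Taking
  $x=-y_1$ gives $\omega*\delta_{y_2}=\omega$. It follows that
  $\supp\omega\subset H$. Since $\nu$ is a factor of $\omega$, we may shift
  $\nu$ so that $\nu(H)=1$.

  Fix an open neighbourhood $U$ of $\neutral$ and $\eps\in(0,1)$. Choose
  $h_1,\dots,h_r\in H$ such that the open set $O=\bigcup_q(U+h_q)$ contains
  $H$. The laws that give $O$ mass greater than $1-\eps$ form a neighbourhood
  of $\nu$. Hence there is $k$ with $(1-\eps)^k<\eps$ such that
  $\nu_k(O)>1-\eps$, after shifting $\nu_k$ and adjusting $g_k$. Let
  $\lambda$ be the image of $\nu_k$ under the map that sends $x\in O$ to
  $x-h_q$, for the least $q$ with $x\in U+h_q$, and fixes the other points.
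  Then $\lambda(U)>1-\eps$ and $\lambda*\omega_H=\nu_k*\omega_H$. The law
  \[
    \rho=\lambda*\bigl((1-\eps)\delta_\neutral+\eps\omega_H\bigr)
  \]
  satisfies $\rho(U)>(1-\eps)^2$ and
  \[
    \rho^{*k}*\delta_{g_k}
    =(1-\eps)^k\,\lambda^{*k}*\delta_{g_k}+\bigl(1-(1-\eps)^k\bigr)\mu\,.
  \]
  The right-hand side differs from $\mu$ by at most $\eps$ on each Borel set.
  Indexing the rows by the pairs $(U,\eps)$, we obtain (iii).
\end{proof}

If $\KK$ is metrisable, the arrays constructed in this proof can be indexed
by the positive integers. If $\GG$ is trivial or divisible, the shift $g_k$
can be absorbed into $\nu_k$. This gives the following statements without
shifts in the conclusion.

\begin{Cor}
  \label{cor:exact}
  On every Hausdorff topological vector space, the limit laws of sums
  \eqref{eq:sums} satisfying \eqref{eq:null} are exactly the infinitely
  divisible laws. On every compact abelian semigroup, each limit law of the
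  row sums of an infinitesimal array is infinitely divisible.
\end{Cor}

\begin{remark}
  Let $\mu_{st}$, $0\leq s\leq t\leq1$, be laws that depend continuously on
  $(s,t)$ and satisfy $\mu_{rs}*\mu_{st}=\mu_{rt}$ and
  $\mu_{tt}=\delta_\neutral$. They describe a stochastically continuous
  process with independent, not necessarily stationary, increments. Fine
  partitions of $[s,t]$ give an infinitesimal array. So, under \textbf{(P)},
  each $\mu_{st}$ is weakly infinitely divisible.
\end{remark}

\subsection{Laws without indecomposable factors}

Let $\GG$ contain all invertible elements of $\KK$. A law is
\emph{indecomposable} if its class in $\sM/\GG$ is. Khinchin proved that a
law on the line without indecomposable factors is infinitely divisible. The
extension to second countable locally compact abelian groups is given in
\cite{prv63}, see also \cite[Ch.~IV]{par67}. The following result holds, in
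particular, on all Hausdorff abelian topological groups.

\begin{Th}
  \label{th:factor}
  Assume that \textbf{(P)} holds and that $\GG$ contains all invertible
  elements of $\KK$. If a law has no indecomposable factor and no idempotent
  factor other than $\delta_\neutral$, then it is weakly infinitely
  divisible.
\end{Th}
\begin{proof}
  By Theorem~\ref{th:quotient}, Remark~\ref{rem:dict} and
  Lemma~\ref{lem:arith}(ii), its class belongs to $I(\sM/\GG)$. Now apply
  Theorem~\ref{th:roots}.
\end{proof}

\section{Characterisation of stable laws on cones}
\label{sec:stable}

\subsection{Identically distributed linear forms}

Following \cite{dmz}, we call $\KK$ a \emph{convex cone} if it has a
continuous multiplication by positive numbers such that
\[
  a(x+y)=ax+ay\,,\quad a(bx)=(ab)x\,,\quad 1x=x\,,\quad a\neutral=\neutral\,.
\]
The law $(a+b)x=ax+bx$ is not assumed, and here $\KK$ need not be Polish. In
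\cite[Sec.~5.3]{dmz}, strict stability is deduced from the sequence of
identities $\xi_1+\cdots+\xi_n\deq a_n\xi$, $n\geq2$, with the help of a
separating family of characters. Under \textbf{(P)}, one identity with
unequal coefficients suffices, and no characters are required.

\begin{Th}
  \label{th:stable}
  Let $\KK$ be a convex cone such that $ax\to\neutral$ as $a\downarrow0$ for
  each $x$. Assume that \textbf{(P)} holds with $\GG$ the group of all
  invertible elements. Let $a_1,\dots,a_m\in(0,1)$ generate a dense
  multiplicative subgroup of $(0,\infty)$, and define $\alpha>0$ by
  $a_1^\alpha+\cdots+a_m^\alpha=1$. If independent copies
  $\xi_1,\dots,\xi_m$ of $\xi$ satisfy
  \begin{equation}
    \label{eq:linnik}
    a_1\xi_1+\cdots+a_m\xi_m\deq\xi+g
  \end{equation}
  for some $g\in\GG$, then for all $b,c>0$ there is $g(b,c)\in\GG$ such that
  \begin{equation}
    \label{eq:stable}
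    b^{1/\alpha}\xi_1+c^{1/\alpha}\xi_2\deq(b+c)^{1/\alpha}\xi+g(b,c)\,.
  \end{equation}
  In particular, $\xi$ is strictly $\alpha$-stable if $\GG=\{\neutral\}$.
\end{Th}

The density assumption means that $\log a_i/\log a_j$ is irrational for some
$i,j$, so $m\geq2$. It cannot be omitted, as semistable laws on the line
show. The proof occupies the next subsection.

\subsection{Positive polynomials acting on laws}

Multiplication by $a$ induces an automorphism $D_a$ of the proper semigroup
$\Sg=\sM/\GG$. Let $x\in\Sg$ be the class of the law of $\xi$. By dominated
convergence, $a\mapsto D_ax$ is continuous and $D_ax\to\one$ as
$a\downarrow0$. Equation \eqref{eq:linnik} reads
$x=(D_{a_1}x)\cdots(D_{a_m}x)$.

For a monomial $\gamma=t_1^{k_1}\cdots t_m^{k_m}$ with $k_j\in\Z$, put
$x^\gamma=D_{\gamma(a_1,\dots,a_m)}x$. For a finite sum $f=\sum_q\gamma_q$ of
such monomials, with repetitions allowed, put $x^f=\prod_qx^{\gamma_q}$. Then
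\[
  x^{f+h}=x^fx^h\quad\text{and}\quad x^{\sigma f}=x^f\,,
  \qquad\text{where }\sigma=t_1+\cdots+t_m\,.
\]
Let $\Delta=\{t\in[0,1]^m:\,\sigma(t)=1\}$. The element $x^f$ depends only on
the restriction of $f$ to the relative interior of $\Delta$. Indeed, two sums
with the same restriction can be made homogeneous of the same degree by
multiplying their monomials by non-negative powers of $\sigma$, and then they
are identical. Let $\sR$ be the family of these restrictions, including
zero. It is closed under addition and multiplication, and contains
$1-t_j=\sum_{q\neq j}t_q$.

P\'olya's theorem \cite[Th.~56]{hlp} states that if a homogeneous polynomial
$f$ is strictly positive on $\Delta$, then $\sigma^nf$ has positive
coefficients for large $n$. Therefore $\sR$ contains every polynomial with
integer coefficients that is strictly positive on $\Delta$. This way of
ordering polynomials is familiar from Handelman's work \cite{han87}.

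Put $w=(a_1^\alpha,\dots,a_m^\alpha)$, an interior point of $\Delta$. For
each monomial $\gamma$ we have
\begin{equation}
  \label{eq:mon}
  x^\gamma=D_{\gamma(w)^{1/\alpha}}\,x\,.
\end{equation}
The next two lemmas show that $x^f$ is determined by the single number
$f(w)$.

\begin{lemma}
  \label{lem:small}
  If $f_n\in\sR$ and $f_n(w)\to0$, then $x^{f_n}\to\one$.
\end{lemma}
\begin{proof}
  We show that for each non-zero $f\in\sR$ there are monomials
  $\gamma_{ij}$, $1\leq i\neq j\leq m$, such that
  \begin{equation}
    \label{eq:dom}
    \gamma_{ij}(w)\leq 2f(w)/w_j\qquad\text{and}\qquad
    \sum_{i\neq j}\gamma_{ij}-f\in\sR\,.
  \end{equation}
  This suffices. Indeed, by \eqref{eq:mon} and \eqref{eq:dom}, $x^{f_n}$ is
  then a factor of a product of $m(m-1)$ elements, each of which tends to
  $\one$. By properness, every subnet of $x^{f_n}$ has a further subnet
  converging to an invertible element. This element is $\one$ by
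  Remark~\ref{rem:dict}.

  Multiplying by a monomial, we may assume that $f$ is a polynomial. The
  function $M(t)=\max_i t_i/w_i$ is at least $1$ on $\Delta$, with equality
  only at $w$. Since $f<2f(w)$ near $w$, for all large integers $k$ we have
  \begin{equation}
    \label{eq:bound}
    f(t)<2f(w)M(t)^k\,,\qquad t\in\Delta\,.
  \end{equation}
  Let $l_{ij}$ be the least integer with $w_i^kw_j^{-l_{ij}}\geq2f(w)$. Fix
  $k$ so large that \eqref{eq:bound} holds and all $l_{ij}$ are positive. The
  monomials $\gamma_{ij}=t_i^kt_j^{-l_{ij}}$ satisfy the first part of
  \eqref{eq:dom}.

  For an integer $N\geq1$ put $u_j=\sum_{s=0}^{N-1}(1-t_j)^s$ and
  $P=\sum_{i\neq j}t_i^ku_j^{l_{ij}}$. Since
  \[
    t_j^{-1}=u_j+t_j^{-1}(1-t_j)^N\,,
  \]
  the binomial formula shows that $\sum_{i\neq j}\gamma_{ij}-P\in\sR$. Given
  $t\in\Delta$, choose $i$ with $t_i=M(t)w_i$. As $t_i\geq w_i$, there is
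  $j\neq i$ with $t_j\leq w_j$. Then $u_j(t)\geq(1-(1-w_j)^N)/w_j$, and so
  \[
    P(t)\geq t_i^ku_j(t)^{l_{ij}}
    \geq\bigl(1-(1-w_j)^N\bigr)^{l_{ij}}\,2f(w)M(t)^k\,.
  \]
  By \eqref{eq:bound} and the compactness of $\Delta$, the polynomial $P-f$
  is strictly positive on $\Delta$ for large $N$. Hence $P-f\in\sR$, which
  completes the proof of \eqref{eq:dom}.
\end{proof}

\begin{lemma}
  \label{lem:compare}
  For all $f,h\in\sR$ and $\eps>0$ there are $r,r'\in\sR$ such that
  $f+r=h+r'$ and both $r(w)$ and $r'(w)$ are less than $|f(w)-h(w)|+\eps$.
\end{lemma}
\begin{proof}
  Multiplying by a monomial and rescaling $\eps$, we may assume that $f$ and
  $h$ are polynomials. Put $\psi=\max(h-f,0)$. The Bernstein polynomials of
  $\psi+\eps/2$ are homogeneous, have positive coefficients, and converge to
  this function uniformly on $\Delta$. Let $r$ be the Bernstein polynomial of
  degree $n$ with its coefficients rounded up to integers. Rounding does not
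  decrease its values on $\Delta$, and increases the value at $w$ by at most
  $(n+1)^m(\max_jw_j)^n$, which tends to zero. So for large $n$ we have
  $r>\psi$ on $\Delta$ and $r(w)<\psi(w)+\eps$. The polynomial $r'=f+r-h$ is
  strictly positive on $\Delta$, hence $r'\in\sR$. Finally,
  $r'(w)<\max(f(w)-h(w),0)+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
  By the density assumption, there are monomials $\gamma_n$, $\gamma'_n$ and
  $\gamma''_n$ whose values at $w$ tend to $b$, $c$ and $b+c$, respectively.
  By Lemma~\ref{lem:compare}, there are $r_n,r'_n\in\sR$ with
  \[
    \gamma_n+\gamma'_n+r_n=\gamma''_n+r'_n\,,\qquad
    r_n(w)\to0\,,\quad r'_n(w)\to0\,.
  \]
  Thus $x^{\gamma_n}x^{\gamma'_n}x^{r_n}=x^{\gamma''_n}x^{r'_n}$. Passing to
  the limit with the help of \eqref{eq:mon} and Lemma~\ref{lem:small}, we
  obtain
  \[
    (D_{b^{1/\alpha}}x)(D_{c^{1/\alpha}}x)=D_{(b+c)^{1/\alpha}}x\,,
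  \]
  which is \eqref{eq:stable}.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Groups and cones without separating characters}

\begin{example}[Linear spaces with trivial dual]
  The spaces $L^p[0,1]$ with $0\leq p<1$ have no non-zero continuous linear
  functional, and hence no non-trivial continuous character.
  Corollary~\ref{cor:exact} identifies the limit laws on them, as on every
  other Hausdorff topological vector space. Theorems~\ref{th:factor}
  and~\ref{th:stable} apply as well.
\end{example}

\begin{example}[Exotic groups]
  Herer and Christensen \cite{hc75} constructed abelian topological groups
  that have no non-trivial continuous unitary representation at all.
  Theorems~\ref{th:main} and~\ref{th:factor} hold for them by
  Lemma~\ref{lem:P}(i).
\end{example}

\begin{example}[Non-convex compact sets with Minkowski addition]
  Let $\KK$ be the cone of all nonempty compact subsets of a real Banach
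  space, with the Hausdorff metric. Already on the line, its characters do
  not separate points \cite[Sec.~8.3]{dmz}. The group $\GG$ of invertible
  elements consists of the singletons.

  Let $C\subset\KK$ be compact. The union $B$ of its members is a compact
  set. If $X+Y\in C$ and $y\in Y$, then $X+y\subset B$. So we may take for
  $L$ the compact family of all nonempty compact subsets of $B$. The set $D$
  of Lemma~\ref{lem:P}(iii) is a closed subset of $B-B$. Thus \textbf{(P)}
  holds.

  If a random set has an idempotent law, then so does the value of its
  support function at each continuous linear functional. This value
  therefore vanishes almost surely, and by continuity on the whole support of
  the law. Hence the only idempotent law is $\delta_{\{0\}}$. Since $\GG$ is
  divisible, Theorem~\ref{th:main} shows that the limit laws of translated
  Minkowski sums of infinitesimal arrays are exactly the infinitely divisible
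  laws of random compact sets. Theorems~\ref{th:factor} and~\ref{th:stable}
  also apply.

  For the sub-cone of sets containing the origin, \textbf{(P)} holds with
  trivial $\GG$, because $X\subset X+Y$. There every solution of
  \eqref{eq:linnik} is strictly stable.
\end{example}

\subsection{Limits of the general results}

\begin{example}[A cone violating \textbf{(P)}]
  Let $\KK$ consist of the integrable functions on $(0,\infty)$ with values
  in $\{0,1,2,\dots\}$, with the $L^1$ metric, pointwise addition and the
  scaling $(af)(u)=f(u/a)$. This is a Polish cone with an invariant
  homogeneous metric, and it has separating continuous characters. Its only
  invertible element is zero.

  The indicator of $(0,1]$ is the sum of the indicators of
  $((j-1)/n,j/n]$, $1\leq j\leq n$, which form a deterministic infinitesimal
  array. By cancellation, a square root of its law would be concentrated at a
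  single function, which would have to equal $1/2$ on $(0,1]$. So
  Theorem~\ref{th:main} fails without \textbf{(P)}. The same array in the
  group of integer-valued integrable functions shows that the shifts in
  \eqref{eq:wid} are needed even if the sums \eqref{eq:sums} are not centred.
\end{example}

On a second countable locally compact abelian group, each weakly infinitely
divisible law is a shift of a member of a continuous convolution semigroup.
This follows from the L\'evy--Khinchin formula \cite[Sec.~IV.7]{par67}. The
last two examples show that this part of the classical theory does not extend
to Polish groups. In both of them $N_n$, $n\geq1$, are independent Poisson
processes with rates $n^2$, and
\[
  \xi=\bigl(n^{-2}N_n(1)-1\bigr)_{n\geq1}\,.
\]
The coordinates are centred and have variances $n^{-2}$, so
$\xi\in\ell^2$ almost surely.

\begin{example}[No single shift serves all $k$]
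  Let $\GG$ be the closed subgroup of $\ell^2$ defined by $n^2x_n\in\Z$ for
  all $n$. For each $k$, the random element
  \[
    \bigl(n^{-2}(N_n(1/k)-\lfloor n^2/k\rfloor)\bigr)_{n\geq1}
  \]
  belongs to $\GG$ almost surely. The sum of its $k$ independent copies,
  shifted by $g_k=(n^{-2}k\lfloor n^2/k\rfloor-1)_{n\geq1}\in\GG$, has the
  law of $\xi$. So this law is weakly infinitely divisible, and is a limit
  law by Theorem~\ref{th:main}.

  Suppose that $\xi+x$ is infinitely divisible in $\GG$ for some $x\in\GG$.
  Then $N_n(1)+n^2(x_n-1)$ is infinitely divisible in $\Z$. Its least value
  $n^2(x_n-1)$ must be divisible by every $k$. Hence $x_n=1$ for all $n$,
  which is impossible in $\ell^2$.
\end{example}

\begin{example}[No embeddable shift]
  Let $\GG$ be the group of rational sequences in $\ell^2$. Identify it with
  a closed subgroup of $\ell^2\times\Q^{\mathbb{N}}$ by the diagonal map,
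  where $\Q$ is discrete. Then $\GG$ is a divisible Polish abelian group. The
  law of $\xi$ is infinitely divisible in $\GG$, its $k$th root being the law
  of $(n^{-2}N_n(1/k)-1/k)_{n\geq1}$.

  Suppose that $\mu_t$, $t\geq0$, is a continuous convolution semigroup on
  $\GG$ such that $\mu_1$ is the law of $\xi+x$. The $n$th coordinate maps it
  to a continuous convolution semigroup on $\R$. By the uniqueness of
  embedding on the line, the image of $\mu_t$ is the law of
  $n^{-2}N_n(t)+t(x_n-1)$. This law is carried by $\Q$ for every real
  $t\geq0$ only if $x_n=1$. Again $x\notin\ell^2$, so no shift of $\xi$ is
  embeddable.
\end{example}

\end{document}
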